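\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Pio}{\Pi^{\circ}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tG}{\widetilde{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introMain}{Theorem~\ref{main}}
\newtheorem*{introFibres}{Corollary~\ref{fibres}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The twist for reduced graphs on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muller and Speyer used a \emph{twist} to invert the boundary measurement map of a reduced graph in the disc and to describe its image. We extend their theorem to reduced bipartite graphs on any compact oriented surface other than the sphere and the torus, and to edge weights which are invertible matrices.

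On a surface, the boundary measurement is a module over the group ring of the fundamental group, with a marked vector for each boundary vertex. We show that this module determines the twist, apart from one invariant flag for each family of homotopic closed strands, and that the twist determines the weights. In particular, the boundary measurement map is injective when no two closed strands are homotopic. We apply this to the inverse problem for acyclic networks on surfaces and for dimers on the annulus.
\end{abstract}

\maketitle

\section{Introduction and survey of results}

Section~\ref{sec informal} describes the results in words, and Section~\ref{sec earlier} compares them with the literature. Sections~\ref{sec notation} through~\ref{sec twist intro} contain the definitions needed for the statements in Section~\ref{sec main intro}. The plan of the paper is in Section~\ref{sec outline}.

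\subsection{Informal summary}\label{sec informal}

A weighted bipartite graph presents a vector space: white vertices are generators, and black vertices are relations. For a reduced graph in the disc, the generators at the boundary vertices are the columns of a matrix $A$. Up to signs, $A$ is Postnikov's boundary measurement. The main theorem of Muller and Speyer \cite[Theorem 7.1]{MS} recovers the weights from $A$. They construct one covector for each strand of the graph, and call the resulting matrix the twist of $A$. Each face picks out a minor of the twist. These minors are monomials in the weights, they determine the weights up to gauge, and their nonvanishing describes the image of the boundary measurement map.

Now draw the graph on a surface $S$. The same generators and relations, written on the universal cover, present a representation $V$ of $\pi_1(S)$. This is the cokernel of the Kasteleyn matrix over the group ring. We ask whether $V$, with its boundary vectors, still determines the weights.

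There are three obstacles. The space $V$ is usually infinite dimensional. Strands may be closed, and then there is no boundary vertex at which to define a column of the twist; indeed $S$ may have no boundary at all. Finally, the answer is sometimes negative, already on the annulus.

We overcome the first two obstacles and bound the third. The covector of a strand is defined by requiring it to vanish \emph{at infinity} on the left of the strand. This condition makes sense for an abstract representation. A unique continuation theorem (Proposition~\ref{continuation}) shows that such a covector vanishes all the way up to the strand, or up to another strand parallel to it. The three conclusions of Muller and Speyer then hold on $S$, and the only ambiguity in the inverse problem comes from parallel closed strands. The argument uses neither moves nor commutativity of the weights, so it also applies to matrix weights.

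\subsection{Earlier work}\label{sec earlier}

The boundary measurement map is due to Postnikov \cite{Pos}. The theorem of \cite{MS} builds on work of Berenstein, Fomin and Zelevinsky \cite{BFZ}, Talaska \cite{Tal}, and Marsh and Scott \cite{MaSc}. Twists have since been constructed for relabeled plabic graphs \cite{FSB} and for Richardson varieties \cite{GL}. We take the language of vectors and relations from Affolter, Glick, Pylyavskyy and Ramassamy \cite{AGPR}, who reconstruct the internal vectors of a graph in the disc from the boundary vectors.

The closest results on general surfaces are those of Shende, Treumann, Williams and Zaslow \cite{STWZ} and of Goncharov and Kontsevich \cite{GoKo}. They embed the space of weights in a moduli space of constructible sheaves on $S$ with singularities along the strands, and \cite{GoKo} allows noncommutative weights. For the graphs attached to triangulations, this gives the coordinates of Fock and Goncharov \cite{FG} on framed local systems. Our recipe for recovering weights from covectors (Section~\ref{sec reconstruct}) follows the one used for triples of flags in \cite[Section 1.1]{GoKo}. A constructible sheaf records a vector space for each region cut out by the strands, while $V$ is a single module with no such local data. The new point here is that the module suffices, for every reduced graph.

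We know of earlier statements of that kind only for particular surfaces or particular graphs. Besides the cases above, there is the torus, where the cokernel of the Kasteleyn matrix underlies the spectral transform of Kenyon and Okounkov \cite{KeOk}; it was inverted by Fock \cite{Fock} and by George, Goncharov and Kenyon \cite{GGK}. On the annulus, boundary measurements were studied by Gekhtman, Shapiro and Vainshtein \cite{GSV} and by Chepuri \cite{Che}. Lam and Pylyavskyy \cite{LP} solved the inverse problem for a family of networks on the annulus, and found the symmetric group ambiguity which reappears below. They posed the inverse problem on general surfaces with paths sorted by homology class, and mentioned homotopy as an alternative. We treat only the homotopy version. For dimer models with matrix weights, see \cite{KeOv}.

\subsection{Notations}\label{sec notation}

Throughout, $S$ is a compact connected oriented surface, possibly with boundary, which is not the sphere or the torus. Its universal cover is $\tS$, with deck group $\Gamma$. The group $\Gamma$ is free or is the fundamental group of a closed hyperbolic surface, so the centralizer of each nontrivial element is infinite cyclic. We measure distances in $\tS$ with a Riemannian metric lifted from $S$, and we fix a point $o\in\tS$.

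Fix $r\geq 1$ and let $R$ be the ring of complex $r\times r$ matrices. Scalar weights are the case $r=1$. For a left $R$-module $V$, the elements of the right module $V^*=\operatorname{Hom}_R(V,R)$ are called \newword{covectors}. We write $R^{(I)}$ for the module of finitely supported functions $I\to R$.

\subsection{Reduced graphs on a surface}

Let $G$ be a finite bipartite graph embedded in $S$. It meets $\partial S$ in a possibly empty set of \newword{boundary vertices}, which are white and have degree $1$. The other vertices are \newword{internal} and have degree at least $2$. Let $\tG$ be the preimage of $G$ in $\tS$. Unless we say otherwise, vertices, edges, faces and strands are those of $\tG$.

A \newword{strand} is a maximal path which turns maximally left at internal white vertices and maximally right at black vertices. We draw it as a curve close to this path, passing with the internal white vertices on its right and the black vertices on its left. Two strands cross at each internal edge, and two strands end at each boundary vertex. The graph $G$ is \newword{reduced} if the following hold in $\tG$.
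\begin{itemize}
\item[(R1)] No strand passes through an edge twice. In particular, no strand is a closed loop.
\item[(R2)] No two strands pass through two common edges in the same order.
\end{itemize}
In the disc these are the reduced graphs of \cite[Theorem 4.1]{MS}, apart from lollipops and the insertion of degree $2$ vertices next to the boundary. We assume from now on that $G$ is reduced.

Each strand divides $\tS$ into a left side and a right side. The \newword{label} of a face or vertex $u$ is
\[ I(u):=\{\text{strands having $u$ on their left}\}. \]
Here we ignore the corners which strands cut off from faces, and an endpoint of a strand is on neither side of it. Labels may be infinite, but any two differ in finitely many strands. We partially order the strands by
\[ \beta\leq\alpha \quad\Longleftrightarrow\quad \text{every face to the left of $\alpha$ is to the left of $\beta$}. \]

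A strand $\alpha$ is either \newword{finite}, running between two boundary vertices, or \newword{infinite}, covering a closed strand of $G$. In the second case its stabilizer is infinite cyclic, and we let $\gamma_\alpha\in\Gamma$ be the generator which translates $\alpha$ forward. Strands $\alpha$ and $\beta$ are \newword{parallel} if they are equal, or if both are infinite and $\gamma_\alpha=\gamma_\beta$. Each parallel class is finite and totally ordered (Lemma~\ref{parallel}).

\subsection{The boundary measurement map}

A system of \newword{weights} $z$ assigns an invertible element $z_e\in R$ to each edge of $G$, and hence to each edge of $\tG$. A \newword{gauge transformation} replaces the weight of an edge with black end $b$ and white end $w$ by $h_bz_eh_w$, where the $h$'s are invertible and equal $1$ at boundary vertices. Let $\cW(G)$ be the set of weights on $G$ modulo gauge transformations on $G$. For $r=1$ it is an algebraic torus.

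Let $V(z)$ be the $R$-module with a generator $v_w$ for each white vertex $w$ of $\tG$, and a relation
\[ \sum_{e=bw} z_e\,v_w=0 \]
for each black vertex $b$. The group $\Gamma$ acts by $gv_w=v_{gw}$. Thus $V(z)$ is a \newword{configuration}: an $R[\Gamma]$-module $V$ with a vector $v_a$ for each \emph{boundary} vertex $a$, such that $gv_a=v_{ga}$. The internal generators are not part of this structure.

A \newword{framing} of a configuration is a family of submodules $Y_\alpha\subset V^*$, indexed by strands, with $gY_\alpha=Y_{g\alpha}$. The configuration $V(z)$ has the framing
\[ Y_\alpha(z):=\{\varphi\in V(z)^* \mid \varphi(v_w)=0 \text{ for all white $w$ to the left of }\alpha\}. \]
The \newword{boundary measurement map} $\DD$ sends $z\in\cW(G)$ to the isomorphism class of $(V(z),Y(z))$. We will see that the framing is redundant unless there are distinct parallel strands.

\subsection{The twist}\label{sec twist intro}

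For any configuration $V$ and strand $\alpha$, let $X_\alpha(V)$ be the module of covectors $\varphi$ such that
\begin{itemize}
\item $\varphi(v_a)=0$ for every boundary vertex $a$ to the left of $\alpha$, and
\item for each $v\in V$, the set $\{g\,o \mid g\in\Gamma,\ \varphi(gv)\neq0\}$ lies within a bounded distance of the right side of $\alpha$.
\end{itemize}

Fix a face $f_0$, adjacent to a boundary vertex if there is one. A \newword{twist} of a framed configuration $(V,Y)$ is a family of covectors $\tau_\alpha$, one for each strand, with the following properties. We write $T_f(v):=(\tau_\alpha(v))_{\alpha\in I(f)}$.
\begin{itemize}
\item[(T1)] $T_{f_0}$ is an isomorphism $V\to R^{(I(f_0))}$.
\item[(T2)] $Y_\alpha$ is the set of sums $\sum_{\beta\leq\alpha}\tau_\beta c_\beta$ with $c_\beta\in R$, and such a sum determines its coefficients.
\item[(T3)] $Y_\alpha=X_\alpha(V)$ whenever $\alpha$ is the largest strand in its parallel class.
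\item[(T4)] If $\alpha$ runs from $a$ to $a'$, then $\tau_\alpha(v_a)=1$ and $\tau_\alpha(v_{a'})$ is invertible.
\end{itemize}
The sums in (T2) may be infinite, but by (T1) only finitely many terms are nonzero on any one vector. Let $\Pio$ be the set of isomorphism classes of framed configurations which have a twist. When $S$ is a disc and $r=1$, this is the open positroid variety of $G$, and the columns of the right twist of \cite{MS} form a twist (Proposition~\ref{disc case}).

For a set $J$ of strands, let $V_J:=\bigcap_{\alpha\in J}\ker\tau_\alpha$. Given a face $f$, take $J=I(f)\cap I(f_0)$. The finitely many $\tau_\alpha$ with $\alpha\in I(f_0)\setminus J$ are coordinates on $V_J$. Expressing the $\tau_\alpha$ with $\alpha\in I(f)\setminus J$ in these coordinates gives a square matrix $\Delta_f$ over $R$, the \newword{face matrix}. Its rows and columns are arranged by an enumeration of the strands, chosen once and for all. Whether $\Delta_f$ is invertible depends only on $(V,Y)$ and on the face of $G$ below $f$ (Lemma~\ref{face condition}).

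\subsection{The main theorem}\label{sec main intro}

Statements in this subsection carry the numbers of their fuller versions in Section~\ref{sec main}.

\begin{introMain}
The map $\DD$ is a bijection from $\cW(G)$ onto the subset of $\Pio$ on which all face matrices are invertible, and it has an explicit inverse in terms of the twist. For $r=1$, the minors $x_f=\det\Delta_f$ of a normalized twist are Laurent monomials in the weights, up to sign. On $\tG$, the weights are gauge equivalent to a system in which the internal edge between $f$ and $g$ has weight $\pm1/(x_fx_g)$.
\end{introMain}

Because of (T3), the theorem solves the inverse problem for the unframed configuration. For each free homotopy class $c$ of oriented loops in $S$, let $m_c$ be the number of closed strands of $G$ in that class.

\begin{introFibres}
If every $m_c\leq1$, then the configuration $V(z)$ determines $z$ up to gauge. In general, if the monodromy eigenvalues of the closed strands in each class are distinct, then $V(z)$ determines $z$ up to gauge and at most $\prod_c (rm_c)!/(r!)^{m_c}$ choices.
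\end{introFibres}

No genericity or positivity is assumed in the first statement.

\subsection{Outline of paper}\label{sec outline}

Section~\ref{sec strands} treats the topology of strands. Section~\ref{sec covectors} constructs a covector for each strand and a basis of covectors for each face. Section~\ref{sec twist} proves that these covectors form a twist. Section~\ref{sec main} states the main theorem in full and draws consequences, and Section~\ref{sec proof} finishes its proof. Appendix~\ref{sec examples} has two examples.

\section{Strands in the universal cover}\label{sec strands}

\subsection{Labels}

\begin{lemma}\label{simple}
No strand visits a vertex twice.
\end{lemma}

\begin{proof}
For a boundary vertex this follows from (R1). Around an internal vertex $u$, the strands form a consistently oriented polygon with sides $s_1,\ldots,s_d$. Suppose that $\alpha$ contains $s_1$ and later $s_j$. Follow $\alpha$ from the midpoint of $s_1$ to the midpoint of $s_j$, and return along a chord through $u$. This simple closed curve bounds a compact disc $B$ in the interior of $\tS$, and $B$ contains one of the two halves into which the chord divides the polygon.

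If $B$ contains the half bordered by the end of $s_j$, then $\alpha$ enters $B$ and can never leave, which contradicts (R1). Otherwise the strand containing $s_2$ enters $B$ by crossing $\alpha$ at the end of $s_1$. It can leave only by crossing $\alpha$ at a later point of $\alpha$, which contradicts (R2).
\end{proof}

We will use two local descriptions of labels. Let $e$ be an edge with white end $w$ and adjacent faces $f$ and $g$. Let $\alpha$ and $\beta$ be the strands through $e$ which have $f$ and $g$, respectively, on their left. Then
\begin{equation}\label{white labels}
I(f)=I(w)\sqcup\{\alpha\},\qquad I(g)=I(w)\sqcup\{\beta\}.
\end{equation}
In particular, $I(w)=I(f)\cap I(g)$ is downward closed under $\leq$. Also, $I(f)\setminus I(f_0)$ and $I(f_0)\setminus I(f)$ always have the same size, so face matrices are square.

Next let $b$ be a black vertex, with edges $e_1,\ldots,e_d$ in cyclic order, leading to $w_1,\ldots,w_d$. Let $g_i$ be the face between $e_i$ and $e_{i+1}$, and let $\alpha_i$ be the strand through these two edges. The $\alpha_i$ are distinct by Lemma~\ref{simple}, they lie in $I(b)$, and
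\begin{equation}\label{black labels}
I(g_i)=I(b)\setminus\{\alpha_i\},\qquad I(w_i)=I(b)\setminus\{\alpha_{i-1},\alpha_i\}.
\end{equation}

\subsection{Parallel strands}

\begin{lemma}\label{parallel}
If some $\delta\neq1$ in $\Gamma$ translates two distinct strands forward, then they are parallel, they are comparable, and they bound a strip disjoint from $\partial\tS$. A parallel class contains at most one lift of each closed strand of $G$.
\end{lemma}

\begin{proof}
Call the strands $\alpha$ and $\beta$. If they shared an edge $e$, both would later pass through $\delta e$, contrary to (R2). So their images in $\tS/\langle\delta\rangle$ are disjoint essential simple closed curves, homotopic as oriented curves. They cobound an annulus, which gives the strip and the comparability.

We claim that any $g$ commuting with $\gamma_\alpha$ fixes $\alpha$. Indeed, $\gamma_\alpha$ translates $g\alpha$ forward, so $g\alpha$ is comparable with $\alpha$. As the centralizer of $\gamma_\alpha$ is cyclic, a positive power of $g$ lies in $\langle\gamma_\alpha\rangle$ and fixes $\alpha$. Since $g$ preserves the order, $g\alpha=\alpha$.

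Now $\gamma_\alpha$ and $\gamma_\beta$ lie in the cyclic centralizer of $\delta$, so they commute. By the claim, $\alpha$ and $\beta$ have the same stabilizer. Since $\delta$ is a positive power of both generators, $\gamma_\alpha=\gamma_\beta$. Finally, if $g\alpha$ is parallel to $\alpha$, then $g$ commutes with $\gamma_\alpha$, so $g\alpha=\alpha$.
\end{proof}

Thus the $\Gamma$-orbits of parallel classes of infinite strands correspond to the free homotopy classes $c$ with $m_c>0$, and a class over $c$ has $m_c$ elements.

\subsection{Collars}

Let $L$ be the closure of the left side of a strand $\alpha$. A \newword{collar} of $\alpha$ is a closed neighborhood $\Omega$ of $\alpha$ in $L$ of the following kind. If $\alpha$ is finite, $\Omega$ is a compact disc bounded by $\alpha$ and an arc $Z$. If $\alpha$ is infinite, $\Omega$ is a $\gamma_\alpha$-invariant strip with compact quotient, bounded by $\alpha$ and a line $Z$. The curve $Z$ may run along $\partial\tS$; elsewhere it avoids vertices and is transverse to edges.

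Every bounded neighborhood of $\alpha$ in $L$ is contained in a collar. For finite $\alpha$, this holds because the simply connected surface $L$ is exhausted by compact discs. For infinite $\alpha$, the orientable surface $L/\langle\gamma_\alpha\rangle$ has infinite cyclic fundamental group, so it is exhausted by compact annuli having the image of $\alpha$ as a boundary component.

\begin{lemma}\label{collar}
Let $\Omega$ be a collar of $\alpha$. Suppose that $\beta$ is not parallel to $\alpha$, and that every face met by $Z$ is to the left of $\beta$. Then $\Omega$ is to the left of $\beta$.
\end{lemma}

\begin{proof}
By \eqref{white labels}, $\beta$ passes through no edge met by $Z$. Since strands are drawn close to the graph, $\beta$ is disjoint from $Z$ and has $Z$ on its left. As $\Omega$ is connected, it suffices to show that $\beta$ misses $\Omega$.

Suppose not. Walk from $Z$ through the interior of $\Omega$ until first meeting $\beta$. We arrive from the left of $\beta$. Let $\sigma$ be the component of $\beta\cap\Omega$ which we have reached.

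If $\sigma$ is compact, both of its ends are crossings with $\alpha$. It then cuts off from $\Omega$ a bigon which lies to the right of $\sigma$ and to the left of $\alpha$. The two sides of this bigon run in the same direction, contradicting (R2).

If $\sigma$ is not compact, then $\alpha$ is infinite. Only finitely many $\gamma_\alpha$-orbits of edges meet $\Omega$, so $\sigma$ traverses two oriented edges which differ by a nontrivial power of $\gamma_\alpha$. An oriented edge determines its strand, so this power preserves $\beta$. Hence $\beta$ lies entirely in $\Omega$ and separates $\alpha$ from $Z$. Both $\alpha$ and $\beta$ have $Z$ on their left, so a positive power of $\gamma_\alpha$ translates both forward. By Lemma~\ref{parallel} they are parallel, a contradiction.
\end{proof}

\begin{cor}\label{classes}
For strands $\alpha$ and $\beta$ which are not parallel, the truth of $\beta\leq\alpha$ depends only on their parallel classes.
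\end{cor}

\begin{proof}
Suppose that $\beta\leq\alpha$ and that $\alpha'$ is parallel to $\alpha$. To prove $\beta\leq\alpha'$, we may assume $\alpha'<\alpha$. Choose a collar of $\alpha'$ whose curve $Z$ runs just to the left of the edges of $\alpha$. By Lemma~\ref{collar}, the strip between $\alpha'$ and $\alpha$ is to the left of $\beta$. Hence $\beta\leq\alpha'$. Lemma~\ref{collar} holds equally with left and right exchanged, and this exchange reverses the order. So we may also replace $\beta$ by a parallel strand.
\end{proof}

\section{Covectors associated to strands}\label{sec covectors}

In this section we fix weights $z$.

\subsection{Graphs in the disc}

A \newword{matching} is a set of edges covering each internal vertex exactly once. Its \newword{boundary} is the set of boundary vertices which it leaves uncovered. We need the following combinatorial facts about a reduced graph in the disc, with boundary vertices $1,\ldots,n$ in clockwise order and with strands $a\to\pi(a)$. They are Theorems 3.1 and 4.1, Propositions 4.2 and 4.3, and the upstream version (Section 5.6) of Proposition 5.13 in \cite{MS}.
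\begin{quote}
All face labels have the same size $k$, and the boundaries of matchings form a positroid $\cM$ of rank $k$. Let $I_a$ be its minimal basis for the order $a<a+1<\cdots<a-1$. Then $I_{a+1}=(I_a\setminus\{a\})\cup\{\pi(a)\}$, and exactly one matching has boundary $I_a$.
\end{quote}
Here $a\in I_a$, because (R1) excludes fixed points of $\pi$. The boundary vertices to the left of the strand from $a$ are $a+1,\ldots,\pi(a)-1$.

\begin{lemma}\label{disc lemma}
If $S$ is a disc, then $V(z)$ is free of rank $k$. For each $a$, there is a covector which equals $1$ on $v_a$ and vanishes on $v_{a+1},\ldots,v_{\pi(a)-1}$.
\end{lemma}

\begin{proof}
Let $M$ be the matching with boundary $I_a$. Orient its edges from black to white, and all other edges from white to black. There is no directed cycle, as switching $M$ along one would give a second matching with boundary $I_a$. We may therefore solve the relations one at a time, each for the white vertex matched to it. So the $v_i$ with $i\in I_a$ are a basis, and the coefficient of $v_a$ in $v_j$ is a sum over directed paths from $a$ to $j$.

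Let $j\in\{a+1,\ldots,\pi(a)-1\}$. Switching $M$ along a directed path from $a$ to $j$ would give a matching with boundary $(I_a\setminus\{a\})\cup\{j\}$, contrary to the minimality of $I_{a+1}$. Hence the coefficient of $v_a$ is the required covector.
\end{proof}

For general $S$ we restrict to large discs. Let $D\subset\tS$ be a compact disc whose boundary is in general position with respect to $\tG$. Form a graph $G_D$ from $\tG\cap D$ by placing a white boundary vertex wherever an edge is cut. A piece of an edge with a black end keeps its weight. A piece with two white ends is subdivided by a black vertex, with weights $1$ and $-1$. The strands of $G_D$ are segments of strands of $\tG$, so $G_D$ is reduced. The module of $G_D$ maps to $V(z)$, by sending each new generator to the generator at the white end of its edge. Any compact subset of $\tS$ has such a disc $D$ as a neighborhood.

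\subsection{Strand covectors}

Let $\varphi\in Y_\alpha(z)$, and suppose that $\alpha$ passes from $w$ through a black vertex to $w'$, along edges $e$ and $e'$. By \eqref{black labels}, the other neighbors of this black vertex are to the left of $\alpha$. Therefore
\begin{equation}\label{propagate}
\varphi(v_{w'})=-z_{e'}^{-1}z_e\,\varphi(v_w).
\end{equation}
So $\varphi$ is invertible at one white vertex of $\alpha$ if and only if it is invertible at all of them. In this case we call $\varphi$ a \newword{strand covector} for $\alpha$.

\begin{prop}\label{existence}
Every strand has a strand covector.
\end{prop}

\begin{proof}
First let $S$ be a disc. By Lemma~\ref{simple}, the edges of $\alpha$ form a simple path. Edges leave this path to the left only at its black vertices. Cut $S$ just to the left of the path, and let $D$ be the part containing it. In $G_D$, the boundary vertices to the left of $\alpha$ are exactly the new ones. Lemma~\ref{disc lemma} gives a covector for $G_D$ which vanishes at these vertices and equals $1$ at the source of $\alpha$. Its extension by zero satisfies all the relations of $G$, and is a strand covector.

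In general, let $U\subset V(z)$ be spanned by the $v_w$ with $w$ to the left of $\alpha$. Choose a white vertex $w_0$ on $\alpha$. We claim that $cv_{w_0}\in U$ implies $c=0$. Such an inclusion follows from finitely many relations, and involves finitely many vertices $w$ to the left of $\alpha$. Join these vertices, by paths in the left side of $\alpha$, to a point beside $\alpha$ near $w_0$. Choose $D$ containing a neighborhood of $w_0$, of these paths, and of the edges in these relations. In $G_D$, the vertices $w$ are to the left of the segment of $\alpha$ through $w_0$. Applying a strand covector for that segment gives $c=0$.

So $v_{w_0}$ spans a free submodule of $V(z)/U$. It is a direct summand because $R$ is semisimple, and a projection onto it is a strand covector.
\end{proof}

\subsection{Bases associated to faces}

Choose any strand covector $\tau_\alpha$ for each $\alpha$. The function $T_f(v_w)$ is supported on the finite set $I(f)\setminus I(w)$, so $T_f$ maps $V(z)$ to $R^{(I(f))}$.

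\begin{prop}\label{basis}
For every face $f$, the map $T_f:V(z)\to R^{(I(f))}$ is an isomorphism.
\end{prop}

\begin{proof}
List all the edges as $e_1,e_2,\ldots$ in such a way that each $e_i$ borders a face $g_i$ which either is $f$ or borders an earlier edge. Let $w_i$ be the white end of $e_i$, and let $\alpha_i$ be the strand through $e_i$ with $g_i$ on its left. Call $i$ \emph{fresh} if $\alpha_i$ passes through no earlier edge.

If a strand avoids $e_1,\ldots,e_i$, then $f$ and all the faces bordering these edges lie on one side of it. This has two consequences. First, $i\mapsto\alpha_i$ is a bijection from the fresh indices to $I(f)$; its inverse sends a strand to the index of its earliest edge. Second, if $j$ is fresh and $i<j$, then $w_i$ is to the left of $\alpha_j$ by \eqref{white labels}, and so
\[ \tau_{\alpha_j}(v_{w_i})=0. \]
The elements $\tau_{\alpha_j}(v_{w_j})$ are invertible. Let $U_i$ be spanned by the $v_{w_j}$ with $j\leq i$ fresh. By triangularity, $T_f$ maps $U_i$ isomorphically onto the functions supported on $\{\alpha_j\mid j\leq i\text{ fresh}\}$, and $T_f(v_{w_i})$ is such a function. Hence $T_f$ is surjective, and it is injective if and only if $v_{w_i}\in U_i$ for all $i$.

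If $S$ is a disc, then $T_f$ is a surjection $R^k\to R^k$ by Lemma~\ref{disc lemma}, so it is injective. In particular, in the disc, $v_{w_i}$ is a combination of earlier $v_{w_j}$ whenever $i$ is not fresh.

For general $S$, fix an index $i$ which is not fresh. Choose $D$ containing a neighborhood of the following:
\begin{itemize}
\item the edges $e_1,\ldots,e_i$;
\item for each $j\leq i$, a path in $g_j$ joining $e_j$ to an earlier edge or to a base point in $f$;
\item a segment of $\alpha_i$ joining $e_i$ to an earlier edge.
\end{itemize}
Then $e_1,\ldots,e_i$ begins a list of the same kind for $G_D$, in which $i$ is still not fresh. So $v_{w_i}$ is a combination of earlier $v_{w_j}$ in the module of $G_D$, and hence in $V(z)$. Induction on $i$ gives $v_{w_i}\in U_i$ for all $i$.
\end{proof}

Every covector therefore has a unique \newword{expansion at $f$}, of the form $\sum_{\alpha\in I(f)}\tau_\alpha c_\alpha$.

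\begin{lemma}\label{transport}
Let the faces $f$ and $g$ share an edge with white end $w$. If $\varphi(v_w)=0$, then the expansions of $\varphi$ at $f$ and at $g$ have the same nonzero terms.
\end{lemma}

\begin{proof}
Write $I(f)=I(w)\sqcup\{\alpha\}$. Evaluating the expansion at $f$ on $v_w$ gives $\tau_\alpha(v_w)c_\alpha=0$, so $c_\alpha=0$. The remaining terms are indexed by $I(w)\subset I(g)$.
\end{proof}

\begin{cor}\label{filtration}
The module $Y_\alpha(z)$ is the set of sums $\sum_{\beta\leq\alpha}\tau_\beta c_\beta$.
\end{cor}

\begin{proof}
Such sums lie in $Y_\alpha(z)$ because each $I(w)$ is downward closed. Conversely, let $\varphi\in Y_\alpha(z)$. Any two faces to the left of $\alpha$ can be joined by crossing edges whose white ends are to the left of $\alpha$. By Lemma~\ref{transport}, $\varphi$ has the same expansion at all these faces. A strand occurring in it has all these faces on its left, so it is $\leq\alpha$.
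\end{proof}

\section{The twist of a configuration}\label{sec twist}

\subsection{Unique continuation}

The module $Y_\alpha(z)$ is defined using the internal generators of $V(z)$, and the module $X_\alpha(V(z))$ is defined without them. The next proposition is what makes the inverse problem solvable.

\begin{prop}\label{continuation}
If $\alpha$ is the largest strand in its parallel class, then $X_\alpha(V(z))=Y_\alpha(z)$.
\end{prop}

\begin{proof}
There are finitely many $\Gamma$-orbits of white vertices. So $\varphi\in X_\alpha(V(z))$ if and only if there is a constant $C$ such that $\varphi(v_w)=0$ for each $w$ to the left of $\alpha$ which is a boundary vertex or has distance more than $C$ from $\alpha$. In particular $Y_\alpha(z)\subset X_\alpha(V(z))$.

Conversely, take such $\varphi$ and $C$. Let $C'$ exceed $C$ by more than the length of any edge, and choose a collar $\Omega$ containing all points to the left of $\alpha$ within distance $C'$ of it. Whenever its curve $Z$ passes from one face to the next, it does so at a boundary vertex to the left of $\alpha$, or across an edge whose white end is to the left of $\alpha$ at distance more than $C$. By Lemma~\ref{transport}, $\varphi$ has the same expansion at all the faces met by $Z$.

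Let $\beta$ occur in this expansion. Then all these faces are to the left of $\beta$. If $\beta$ is parallel to $\alpha$, then $\beta\leq\alpha$ by hypothesis. If not, then $\Omega$ is to the left of $\beta$ by Lemma~\ref{collar}. In both cases, $\tau_\beta$ vanishes at the white vertices of $\Omega$ which are to the left of $\alpha$. So $\varphi$ vanishes there too. It vanishes at the other white vertices to the left of $\alpha$ by the choice of $C$.
\end{proof}

\begin{cor}\label{lands}
For all weights $z$, the framed configuration $\DD(z)$ lies in $\Pio$. It has a twist consisting of strand covectors, for which every $T_f$ is an isomorphism.
\end{cor}

\begin{proof}
Choose strand covectors, scaled to equal $1$ at the source of each finite strand. Then (T4) holds. Proposition~\ref{basis} gives (T1), the uniqueness in (T2), and the last assertion. Corollary~\ref{filtration} gives the rest of (T2), and Proposition~\ref{continuation} gives (T3).
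\end{proof}

\subsection{Face matrices}

Let $(V,Y)$ be any framed configuration with a twist $\tau$. If $J$ is downward closed, then (T2) shows that $V_J$ is the common kernel of the modules $Y_\alpha$ for $\alpha\in J$. In this case $V_J$ does not depend on $\tau$, and $gV_J=V_{gJ}$.

\begin{lemma}\label{face condition}
For a face $f$, the following are equivalent: $\Delta_f$ is invertible; $T_f:V\to R^{(I(f))}$ is an isomorphism; $V_{I(f)}=0$. They depend only on $(V,Y)$ and on the $\Gamma$-orbit of $f$.
\end{lemma}

\begin{proof}
Let $J=I(f)\cap I(f_0)$. By (T1), the map $V\to R^{(J)}$ is surjective with kernel $V_J$. So $T_f$ is an isomorphism if and only if the map $V_J\to R^{I(f)\setminus J}$ is. This last map has matrix $\Delta_f$ and kernel $V_{I(f)}$, and its source and target have the same finite dimension. The final claim holds because $I(f)$ is downward closed.
\end{proof}

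\subsection{The case of the disc}

\begin{prop}\label{disc case}
Let $S$ be a disc, let $r=1$, and let $\cM$ be the positroid of $G$. Sending $(V,Y)$ to the matrix $A$ with columns $v_1,\ldots,v_n$ identifies $\Pio$ with the open positroid variety $\Pio(\cM)$. The columns of the right twist $\vec\tau(A)$ of \cite{MS} form a twist.
\end{prop}

\begin{proof}
Name strands by their sources. Parallel classes are singletons, so (T3) forces
\[ Y_a=X_a(V)=\operatorname{span}(A_{a+1},\ldots,A_{\pi(a)-1})^\perp. \]
We take $a<\pi(a)<a+n$. Strand $b$ is strictly below strand $a$ exactly when $b<a<\pi(a)<\pi(b)$ for suitable representatives modulo $n$. One direction is \cite[Lemma 4.5]{MS}, and the other follows by looking at boundary faces.

Suppose that $(V,Y)\in\Pio$. Then $\dim V=k$ by (T1). The bounded affine permutation $\pi'$ of $A$ sends $a$ to the least $j\geq a$ with $A_a\in\operatorname{span}(A_{a+1},\ldots,A_j)$, and the average of $\pi'(a)-a$ is the rank of $A$ \cite[Section 2.1]{MS}. The covector $\tau_a$ shows that $\pi'(a)\geq\pi(a)$. Since the average of $\pi(a)-a$ is $k$, the matrix $A$ has rank $k$ and $\pi'=\pi$. So $A\in\Pio(\cM)$.

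Conversely, let $A\in\Pio(\cM)$ and let $\tau_a=\vec\tau(A)_a$. Then $\tau_a(A_a)=1$, and $\tau_a\in Y_a$ by \cite[Lemma 6.4]{MS}. As $A_a$ lies in the span of $A_{a+1},\ldots,A_{\pi(a)}$, we get (T4). By \cite[Lemma 6.9]{MS}, the $\tau_b$ for strands $b$ strictly below $a$ are a basis of the annihilator of $A_a,\ldots,A_{\pi(a)-1}$. This gives (T2). Finally, $I(f_0)$ belongs to the reverse Grassmann necklace of $\cM$, and $\vec\tau(A)\in\Pio(\cM)$ \cite[Propositions 4.3 and 6.6]{MS}. This gives (T1).
\end{proof}

\section{The main theorem}\label{sec main}

Call a twist of $\DD(z)$ \newword{normalized} if each $\tau_\alpha$ equals $1$ at a prescribed white vertex of $\alpha$, which is the source when $\alpha$ is finite.

\begin{theorem}\label{main}
Let $G$ be a reduced graph on a compact connected oriented surface other than the sphere or the torus, and let $r\geq1$.
\begin{enumerate}
\item The map $\DD$ is a bijection from $\cW(G)$ onto the subset of $\Pio$ on which every face matrix $\Delta_f$ is invertible.
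\item Its inverse is computed from any twist as follows. For each internal white vertex $w$, the module $V_{I(w)}$ is free of rank $1$; choose generators $v_w$ equivariantly. The vectors around a black vertex satisfy a linear relation, unique up to scaling, and its coefficients are the weights.
\item Let $r=1$, let $\tau$ be a normalized twist of $\DD(z)$, and let $x_f=\det\Delta_f$. In the notation of \eqref{white labels},
\[ \frac{x_f}{x_g}=\pm\frac{\tau_\alpha(v_w)}{\tau_\beta(v_w)}, \]
and the right side is a ratio of alternating products of weights along $\alpha$ and $\beta$. Thus each $x_f$ is a Laurent monomial in $z$, up to sign. On $\tG$, the weights $z$ are gauge equivalent to
\[ z'_e=\begin{cases} \pm1/(x_fx_g) & \text{if $e$ is an internal edge between $f$ and $g$,}\\ \pm1/x_g & \text{if $e$ is a boundary edge,}\end{cases} \]
where in the second case $g$ is the face at $e$ to the right of the strand starting there. None of these signs depends on $z$.
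\end{enumerate}
\end{theorem}

The proof is completed in Section~\ref{sec proof}. We first comment on the statement and derive its consequences.

\begin{remark}
Let $S$ be a disc and $r=1$. After the weights are multiplied by Kasteleyn signs, the boundary vectors of $V(z)$ represent Postnikov's boundary measurement \cite{Spe,AGPR}. By Proposition~\ref{disc case}, the $x_f$ are the source-labeled face Pl\"ucker coordinates of $\vec\tau(A)$, up to signs and a common factor. The formula for $z'$ is that of \cite[Proposition 5.9]{MS}. So we recover the right-hand square of \cite[Theorem 7.1]{MS}, modulo scaling and up to signs. The left-hand square is its mirror image.
\end{remark}

\begin{remark}
For general $S$ we treat $\Pio$ only as a set, and we do not claim that the twist is an automorphism of it. The torus is excluded because its parallel classes are infinite and have no largest element. The gauge transformation in part (3) need not be $\Gamma$-invariant; part (2) is what recovers the gauge class on $G$ itself.
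\end{remark}

\subsection{Inverting the boundary measurement map}

For an infinite strand $\alpha$, the covector $\gamma_\alpha\tau_\alpha$ lies in $Y_\alpha(z)$. Let $\mu_\alpha\in R$ be the coefficient of $\tau_\alpha$ in its expansion, and call it the \newword{monodromy} of $\alpha$. The $\tau_\beta$ with $\beta<\alpha$ vanish along $\alpha$. So by \eqref{propagate}, $\mu_\alpha$ is conjugate to a signed alternating product of the weights around the closed strand of $G$ below $\alpha$.

\begin{cor}\label{fibres}
Let $z\in\cW(G)$.
\begin{enumerate}
\item If every $m_c\leq1$, then $z$ is the only element of $\cW(G)$ whose configuration is isomorphic to $V(z)$.
\item Suppose that, for each $c$, the $rm_c$ eigenvalues of the monodromies of the closed strands in class $c$ are distinct. Then at most
\[ \prod_c\frac{(rm_c)!}{(r!)^{m_c}} \]
elements of $\cW(G)$ have configuration isomorphic to $V(z)$. They are distinguished by how these eigenvalues are distributed among the strands of each class.
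\end{enumerate}
\end{cor}

\begin{proof}
Suppose that $V(z')\cong V(z)=:V$. This gives two framings $Y'$ and $Y$ of $V$. By Theorem~\ref{main}, $Y'$ determines $z'$. By (T3), the two framings agree at the largest strand of each class. This proves (1).

For (2), consider a class of infinite strands $\alpha_1<\cdots<\alpha_m$, with $\gamma=\gamma_{\alpha_i}$. Let $J$ be the set of strands below $\alpha_m$ which are not in this class. By Corollary~\ref{classes}, $J$ is a downward closed union of parallel classes, and the strands $\leq\alpha_i$ are those of $J\cup\{\alpha_1,\ldots,\alpha_i\}$. So $V_J$ is the common kernel of the $X_\beta(V)$, as $\beta$ runs over the largest strands of the classes in $J$. It is therefore the same for both framings. By Proposition~\ref{basis}, its annihilator $N$ is the set of sums $\sum_{\beta\in J}\tau_\beta c_\beta$, for the strand covectors of either $z$ or $z'$.

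It follows that the $Y'_{\alpha_i}/N$ form a $\gamma$-invariant flag of free submodules, of ranks $1,\ldots,m$, in $Y_{\alpha_m}/N\cong R^m$. This is the same as an invariant flag of subspaces of $\CC^{rm}$, of dimensions $r,2r,\ldots,mr$. Here $\gamma$ acts by a block triangular matrix whose diagonal blocks are the monodromies of $z$. Its eigenvalues are distinct, so an invariant flag is determined by the eigenvalues on its successive quotients. For the flag $Y'$, these are the eigenvalues of the monodromies of $z'$. By equivariance, $Y'$ is determined by one such flag for each $c$.
\end{proof}

\subsection{Acyclic networks}

Suppose that $G$ has a matching $M$. Orient $G$ as in the proof of Lemma~\ref{disc lemma}, and suppose that $G$ has no directed cycle. The uncovered boundary vertices are sources, and the other boundary vertices are sinks. Give a directed path a factor $-z_{e'}^{-1}z_e$ each time it enters a black vertex by $e$ and leaves by $e'$, and multiply these factors from right to left. For each homotopy class $h$ of paths in $S$ from a source to a sink, let $B_h(z)$ be the sum of these products over the directed paths in $h$. Only finitely many classes contain a directed path.

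\begin{cor}\label{acyclic}
If every $m_c\leq1$, then the path sums $B_h(z)$ determine $z$ up to gauge. In general, under the hypothesis of Corollary~\ref{fibres}(2), the number of gauge classes with the same path sums obeys the bound given there.
\end{cor}

\begin{proof}
Solving the relations one at a time shows that the lifts of the sources are an $R$-basis of $V(z)$. The $B_h(z)$ are the coordinates of the other boundary vectors in this basis. So they determine the configuration.
\end{proof}

\subsection{Dimers on the annulus}

Let $S$ be an annulus and $r=1$, so that $R[\Gamma]=\CC[t^{\pm1}]$. The module $V(z)$ is presented by the Kasteleyn matrix $K(t)$, whose rows and columns are the black and white vertices of $G$. Let $k$ be the number of white vertices of $G$ minus the number of black vertices. For a set $I$ of $k$ boundary vertices, let $D_I(z,t)$ be the minor of $K(t)$ omitting the columns $I$. It is a signed sum over the matchings with boundary $I$, in which $t$ records winding around the annulus. Up to fixed signs, these are the Pl\"ucker coordinates of a point of a Grassmannian over $\CC(t)$.

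By the claim in the proof of Lemma~\ref{parallel}, each closed strand winds once around the annulus. Let $m_+$ and $m_-$ count those winding in the two directions. No acyclicity is needed for the next statement.

\begin{cor}\label{annulus}
Suppose that $G$ is connected, that every edge lies in a matching, and that not all matchings have the same boundary. On a dense open subset of $\cW(G)$, the map sending $z$ to the point $(D_I(z,t))_I$ of projective space over $\CC(t)$ is at most $m_+!\,m_-!$ to one.
\end{cor}

\begin{proof}
Suppose that an irreducible $P\in\CC[z,t^{\pm1}]$ divides every $D_I$. Each nonzero $D_I$ is homogeneous of degree $1$ in the weights at each internal vertex, so $P$ is homogeneous of degree $0$ or $1$ there. The coefficient in $D_I$ of a matching is a unit of $\CC[t^{\pm1}]$, so $P$ involves $z$ and has degree $1$ at some internal vertex $u$. Each edge at $u$ occurs in some $D_I$. It cannot occur in $D_I/P$, so it occurs in $P$. Hence $P$ has degree $1$ at the internal neighbors of $u$, and by connectedness at all internal vertices. Then all nonzero $D_I$ contain the same matchings, a contradiction.

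So the common zero set of the $D_I$ has codimension at least $2$. For $z$ in a dense open set, they therefore have no common root $t\in\CC^\times$. For such $z$, each fibre of $V(z)$ over $\CC^\times$ has dimension $k$ and is spanned by boundary vectors. Thus $V(z)$ is free and is generated by its boundary vectors. It is then isomorphic to the $\CC[t^{\pm1}]$-span of the columns of any matrix representing our point of the Grassmannian. So this point determines the configuration.

Closed strands winding in the same direction are simple cycles with no common edge. Their monodromies are therefore distinct for generic $z$, and Corollary~\ref{fibres} applies.
\end{proof}

\section{Proof of the main theorem}\label{sec proof}

By Corollary~\ref{lands} and Lemma~\ref{face condition}, $\DD$ lands in the subset of $\Pio$ described in the theorem. It remains to construct the inverse and to prove the formulas of part (3).

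\subsection{Recovering the weights}\label{sec reconstruct}

Let $(V,Y)$ have a twist $\tau$ for which every $T_f$ is an isomorphism. For each white vertex $w$, put $\ell_w:=V_{I(w)}$.

\begin{lemma}\label{lines}
We have $g\ell_w=\ell_{gw}$. For each strand $\alpha$ through $w$, the map $\tau_\alpha:\ell_w\to R$ is an isomorphism. If $a$ is a boundary vertex, then $v_a$ generates $\ell_a$.
\end{lemma}

\begin{proof}
The first claim holds because $I(w)$ is downward closed. For the second, use the isomorphism $T_f$ for a face with $I(f)=I(w)\sqcup\{\alpha\}$.

Let $\alpha\in I(a)$, and let $\alpha^+$ be the largest strand parallel to $\alpha$. By Lemma~\ref{parallel}, $a$ is also to the left of $\alpha^+$. Since $\tau_\alpha\in Y_{\alpha^+}=X_{\alpha^+}(V)$, we get $\tau_\alpha(v_a)=0$. So $v_a\in\ell_a$, and it is a generator by (T4).
\end{proof}

Since $\Gamma$ acts freely on vertices, we may extend the boundary vectors to an equivariant family of generators $v_w\in\ell_w$.

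\begin{lemma}\label{relation}
Let $b$ be a black vertex with neighbors $w_1,\ldots,w_d$. There is a relation $\sum_i y_iv_{w_i}=0$ with all $y_i$ invertible, and every relation among these vectors is a left multiple of it.
\end{lemma}

\begin{proof}
Use the notation of \eqref{black labels}, and let $J=I(b)\setminus\{\alpha_1,\ldots,\alpha_d\}$. All the $v_{w_i}$ lie in $V_J$. Since $T_{g_d}$ is an isomorphism, $\tau_{\alpha_1},\ldots,\tau_{\alpha_{d-1}}$ are coordinates on $V_J$. The element $\tau_{\alpha_j}(v_{w_i})$ is invertible if $j\equiv i-1$ or $i$ modulo $d$, and is zero otherwise. By triangularity, $v_{w_1},\ldots,v_{w_{d-1}}$ is a basis of $V_J$. So there is a unique relation with $y_d=1$, and every relation is a multiple of it. Applying $\tau_{\alpha_i}$ gives
\begin{equation}\label{two terms}
y_i\,\tau_{\alpha_i}(v_{w_i})+y_{i+1}\,\tau_{\alpha_i}(v_{w_{i+1}})=0,
\end{equation}
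which shows that all the $y_i$ are invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, parts (1) and (2)]
Choose a relation as in Lemma~\ref{relation} at one black vertex in each $\Gamma$-orbit, and translate it to the others. Its coefficients are weights $z$ on $G$, and the vectors $v_w$ define a map of configurations $\Phi:V(z)\to V$. By Lemma~\ref{lines}, each $\tau_\alpha\circ\Phi$ is a strand covector. Hence $T_{f_0}\circ\Phi$ is an isomorphism by Proposition~\ref{basis}, and so is $\Phi$. By (T2) and Corollary~\ref{filtration}, $\Phi$ identifies the framings. Thus $\DD(z)$ is the class of $(V,Y)$.

The modules $\ell_w$ depend only on the framed configuration. Different choices of their generators, or of the relations, change $z$ by a gauge transformation on $G$. So the construction is a well defined map to $\cW(G)$. If we apply it to $\DD(z)$, then the original vectors $v_w$ generate the $\ell_w$, and the original relations are among the allowed choices. We therefore get back $z$.
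\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}, part (3)]
Fix a white vertex $w$ and let $J=I(w)\cap I(f_0)$. Suppose that $I(f)=I(w)\sqcup\{\alpha\}$. As a ratio of top degree forms on $V_J$,
\[ x_f=\pm\frac{\tau_\alpha\wedge\bigwedge_{\beta\in I(w)\setminus J}\tau_\beta}{\bigwedge_{\beta\in I(f_0)\setminus J}\tau_\beta}. \]
If $\alpha\notin I(f_0)$, this is the definition of $x_f$. If $\alpha\in I(f_0)$, it becomes the definition once we remove the common factor $\tau_\alpha$ and restrict to its kernel. The sign comes only from reordering strands.

The $\tau_\beta$ with $\beta\in I(w)\setminus J$ cut out the line $\ell_w$ in $V_J$. So the displayed fraction, as a linear function of $\tau_\alpha$, is evaluation at a generator $u_w$ of $\ell_w$ which does not depend on $\alpha$. That is,
\begin{equation}\label{minor}
x_f=\pm\tau_\alpha(u_w)\qquad\text{whenever } I(f)=I(w)\sqcup\{\alpha\}.
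\end{equation}
This gives the formula for $x_f/x_g$. By \eqref{propagate} and the normalization, $\tau_\alpha(v_w)$ is a signed alternating product of the weights along a segment of $\alpha$. Since $x_{f_0}=1$, every $x_f$ is a signed Laurent monomial.

Write the relation at a black vertex as $\sum_iy_iu_{w_i}=0$. By \eqref{black labels}, we have $I(g_{i-1})=I(w_i)\sqcup\{\alpha_i\}$ and $I(g_{i+1})=I(w_{i+1})\sqcup\{\alpha_i\}$. So \eqref{two terms}, applied to the $u_{w_i}$, and \eqref{minor} give
\[ y_i\,x_{g_{i-1}}=\pm y_{i+1}\,x_{g_{i+1}}. \]
Hence $y_ix_{g_{i-1}}x_{g_i}$ is independent of $i$ up to sign, and we may scale the relation so that $y_i=\pm1/(x_{g_{i-1}}x_{g_i})$. The faces $g_{i-1}$ and $g_i$ are the two faces at $e_i$.

Passing from $v_w$ to $u_w$ at internal vertices is a gauge transformation on $\tG$. At a boundary vertex $a$ we must keep $v_a$. Let $f$ and $g$ be the faces at $a$ to the left and to the right of the strand starting there. Then $u_a=\pm x_fv_a$ by \eqref{minor} and (T4), so the coefficient of $v_a$ is $\pm1/x_g$.
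\end{proof}

\appendix

\section{Examples}\label{sec examples}

\subsection{Factoring a polynomial}

In an annulus, draw $m$ concentric cycles, each with one white vertex and one black vertex. Join the black vertex of each cycle to the white vertex of the next. Join the first white vertex to a boundary vertex $a$ through a black vertex of degree $2$, and join the last black vertex to a boundary vertex $a'$ on the other boundary circle. The graph $\tG$ is a strip of the honeycomb lattice, and is reduced. The $m$ cycles are closed strands, and their lifts $\alpha_1<\cdots<\alpha_m$ form one parallel class.

Let $r=1$. There are coordinates $c_0,\ldots,c_m$ on $\cW(G)$ in which
\[ V(z)=\CC[t^{\pm1}],\qquad v_a=1,\qquad v_{a'}=P(t):=c_0\prod_{i=1}^m(1+c_it). \]
The module $X_{\alpha_m}(V(z))$ is the annihilator of the ideal $(P)$, so it is the solution space of a linear recurrence of order $m$. The submodule $Y_{\alpha_i}(z)$ is the annihilator of the ideal generated by the first $i$ linear factors. Thus the framing is an ordering of the roots of $P$, and the bound $m!$ of Corollary~\ref{fibres} is attained. This is a version of the symmetric function example of Lam and Pylyavskyy \cite{LP}.

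\subsection{Closed surfaces of higher genus}

Tile the hyperbolic plane by regular octagons, three at each vertex. The edge graph is bipartite. The half turn about the midpoint of an edge preserves both zigzag paths through that edge, so the midpoints of the edges of a strand lie in order on a geodesic. This geodesic meets no other edges, so distinct strands have distinct geodesics. Conditions (R1) and (R2) follow.

Let $G$ be the quotient of this graph by a torsion-free cocompact group of symmetries which preserves the orientation and the coloring. The geodesic of $\alpha$ is the axis of $\gamma_\alpha$, so no two distinct strands are parallel. By Corollary~\ref{fibres}, for every $r$, two systems of weights on $G$ are gauge equivalent if and only if their Kasteleyn matrices have isomorphic cokernels over $R[\Gamma]$.

One such quotient is the M\"obius--Kantor graph on a surface of genus $2$, with $16$ vertices, $24$ edges and $6$ faces. Its finite covers give examples in every genus at least $2$.

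\begin{thebibliography}{STWZ}

\bibitem[AGPR]{AGPR} N. Affolter, M. Glick, P. Pylyavskyy and S. Ramassamy, \emph{Vector-relation configurations and plabic graphs}, arXiv:1908.06959.

\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin and A. Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996).

\bibitem[Che]{Che} S. Chepuri, \emph{Plabic R-matrices}, arXiv:1804.02059.

\bibitem[Foc]{Fock} V. Fock, \emph{Inverse spectral problem for GK integrable system}, preprint (2015).

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES \textbf{103} (2006).

\bibitem[FSB]{FSB} C. Fraser and M. Sherman-Bennett, \emph{Positroid cluster structures from relabeled plabic graphs}, arXiv:2006.10247.

\bibitem[GL]{GL} P. Galashin and T. Lam, \emph{The twist for Richardson varieties}, arXiv:2204.05935.

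\bibitem[GSV]{GSV} M. Gekhtman, M. Shapiro and A. Vainshtein, \emph{Poisson geometry of directed networks in an annulus}, J. Eur. Math. Soc. \textbf{14} (2012).

\bibitem[GGK]{GGK} T. George, A. Goncharov and R. Kenyon, \emph{The inverse spectral map for dimers}, arXiv:2207.10146.

\bibitem[GoKo]{GoKo} A. Goncharov and M. Kontsevich, \emph{Spectral description of non-commutative local systems on surfaces and non-commutative cluster varieties}, arXiv:2108.04168.

\bibitem[KeOk]{KeOk} R. Kenyon and A. Okounkov, \emph{Planar dimers and Harnack curves}, arXiv:math/0311062.

\bibitem[KeOv]{KeOv} R. Kenyon and N. Ovenhouse, \emph{Higher-rank dimer models}, arXiv:2312.03087.

\bibitem[LP]{LP} T. Lam and P. Pylyavskyy, \emph{Crystals and total positivity on orientable surfaces}, arXiv:1008.1949.

\bibitem[MaSc]{MaSc} B. Marsh and J. Scott, \emph{Twists of Pl\"ucker coordinates as dimer partition functions}, arXiv:1309.6630.

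\bibitem[MS]{MS} G. Muller and D. E Speyer, \emph{The twist for positroid varieties}, arXiv:1606.08383.

\bibitem[Pos]{Pos} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.

\bibitem[STWZ]{STWZ} V. Shende, D. Treumann, H. Williams and E. Zaslow, \emph{Cluster varieties from Legendrian knots}, arXiv:1512.08942.

\bibitem[Spe]{Spe} D. E Speyer, \emph{Variations on a theme of Kasteleyn, with application to the totally nonnegative Grassmannian}, Electron. J. Combin. \textbf{23} (2016).

\bibitem[Tal]{Tal} K. Talaska, \emph{Combinatorial formulas for Le-coordinates in a totally nonnegative Grassmannian}, J. Combin. Theory Ser. A \textbf{118} (2011).

\end{thebibliography}

\end{document}
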